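\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rem}[equation]{Remark}
\newenvironment{Proof}{\noindent{\bf Proof.}\ }{\hfill$\square$\par\medskip}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\Fm}{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\let\le\leqslant
\let\ge\geqslant
\let\epsilon\varepsilon
\let\phi\varphi

\begin{document}

\title{The Stable Reductions of Hyperelliptic Curves\\
of Arbitrary Genus in Residue Characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
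\maketitle

\begin{abstract}
Let $R$ be a complete discrete valuation ring with algebraically closed residue field of characteristic~$2$. For every genus $g$ we determine which stable marked curves, with which thicknesses, are reductions over $R$ of hyperelliptic curves of characteristic zero marked with their Weierstrass points. This extends the classification of Gehrunger and Pink from $g\le2$ to all~$g$. Their $4$ and $54$ reduction types are followed by $1329$ and $45313$. We also determine all dual graphs and thicknesses of unmarked stable reductions, in mixed and in equal characteristic. Both results rest on a necessary and sufficient condition for lifting a semistable curve with an involution to~$R$.
\end{abstract}

\tableofcontents

\section{Introduction}

{\bf 1.1 Motivation and strategy:}
Let $R$ be a complete discrete valuation ring with quotient field $K$ and algebraically closed residue field $k$ of characteristic~$2$, and let $e$ be the valuation of~$2$. When $K$ has characteristic zero, Gehrunger and Pink \cite{GP} give an algorithm that computes, after a finite extension of~$K$, the stable reduction of a hyperelliptic curve of genus $g$ marked with its $2g+2$ Weierstrass points. They determine all possible outcomes for $g\le2$, finding $4$ combinatorial types in genus $1$ and $54$ in genus~$2$.

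The aim of this article is to do this for every~$g$. We determine the closed fibers themselves, together with the thicknesses of their double points, and we do so over the given ring~$R$. We also determine the possible dual graphs and thicknesses of the unmarked stable reduction, and there $K$ may have characteristic~$2$.

We start from a semistable curve over $k$ with an involution and ask whether the pair lifts to~$R$. Locally an involution is described by an equation $u^2-\tau u+x=0$, in which the trace $\tau$ can be lifted freely. At a double point the two branches impose conditions on the same trace, and these can be solved one coefficient at a time.

\medskip
{\bf 1.2 Overview:}
Let $\sigma\neq1$ be an involution of a semistable curve over~$R$. Along each irreducible component $X$ of the closed fiber, $\sigma$ is the identity modulo a maximal power $\pi^{h_X}$ of a uniformizer, and we have $0\le h_X\le e$. If this \emph{height} $h_X$ is positive, the leading term of $1-\sigma$ is a vector field on~$X$. At a double point the orders of these vector fields, the two heights and the thickness satisfy a pair of inequalities. We prove that these inequalities are the only obstruction to lifting (Theorem~\ref{LiftThm}).

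For the marked curve the inequalities become equations. The discrete data then form a tree with odd slopes on some of its edges and a linear condition at each vertex, which we call a \emph{type} (Definition~\ref{TypeDef}). Our main result, Theorem~\ref{MarkedThm}, lists all stable marked reductions over~$R$. The dual graph must come from a type, the thicknesses must be a positive integral solution of a linear system, and the components must satisfy three explicit conditions. These requirements are sufficient, and every type occurs if $e$ is sufficiently divisible. The reductions of a given type form an irreducible variety, whose dimension and closure we determine (Theorem~\ref{StrataThm}). As a complement we give a formula for the type of a curve in terms of its equation (Proposition~\ref{Formula}).

For the unmarked curve the answer is Theorem~\ref{UnmarkedThm}. A stable graph with given thicknesses occurs over $R$ if and only if it has a hyperelliptic involution and admits heights such that
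$$\sum_{p}\,(1+m_{X,p})\ \le\ 2g_X+2$$
at every fixed vertex~$X$. Here $p$ runs through the bridges at~$X$, and $m_{X,p}$ is the difference quotient of the heights along~$p$, suitably rounded up. In contrast to the case of residue characteristic $\neq2$, the condition depends on the thicknesses of the bridges and on~$e$.

The residue field is algebraically closed throughout, so we do not classify Galois actions on the reduction.

\medskip
{\bf 1.3 Small genus:}
The number of types is given by a recursion (Theorem~\ref{CountThm}). For $g=1,2,3,4$ it is $4$, $54$, $1329$, $45313$. The first two values confirm the counts of \cite{GP} without computer algebra.

The new conditions for unmarked curves first appear in genus~$3$. For example, a line with three nodal cubics attached at double points of thicknesses $\ell_1,\ell_2,\ell_3$ is the reduction of a hyperelliptic curve if and only if the minimum of $e,\ell_1,\ell_2,\ell_3$ is attained at least twice.

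\medskip
{\bf 1.4 Structure of the paper:}
Chapter~\ref{Involutions} proves the lifting theorem for arbitrary involutions. Chapter~\ref{Marked} applies it to marked hyperelliptic curves and Chapter~\ref{Unmarked} to unmarked ones. Chapter~\ref{Examples} contains the enumeration and works out two cases of the unmarked criterion.

\medskip
{\bf 1.5 Relation with other work:}
Gehrunger has refined the algorithm of \cite{GP} and computed examples of large genus \cite{G1}, and has given a further treatment of the classification in genus~$2$ \cite{G2}. Fiore and Yelton \cite{FY} study a closely related model by means of cluster pictures.

The description of a wild cover of prime degree by a tree with differential forms, and its reconstruction by patching, go back to Henrio \cite{He}. Brezner and Temkin \cite{BT} prove a general lifting theorem of this kind over algebraically closed valued fields, for models that separate the ramification points. Once the vector fields are given and $K$ may be extended, the marked lift in Theorem~\ref{MarkedThm} can also be obtained from their theorem. Our condition at the vertices is a case of the Riemann--Hurwitz formula of Cohen, Temkin and Trushin \cite{CTT}. What we add is that the conditions on the differential forms are solved in every genus. Moreover, our lifting theorem needs no extension of $R$ and allows the ramification points to meet each other and the double points.

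The patching follows the local-global principle of Bertin and M\'ezard \cite{BM}. Our operators are actions of the group schemes of Tate and Oort \cite{TO}, which Abramovich and Romagny \cite{AR} use for degenerating covers. The irreducible components in Theorem~\ref{StrataThm} were found for $g=1$ by Abramovich and Oort \cite{AO}. Dimension counts for Artin--Schreier covers and for loci of differential forms appear in Pries--Zhu \cite{PZ} and in Hippold's work on logarithmic Hurwitz spaces \cite{Hi}. The idea behind Proposition~\ref{Formula} is that of the monodromy polynomial of Lehr and Matignon \cite{LM}.

Maugeais \cite{Ma} and Schwegele \cite{Sch} describe the unmarked stable curves that are limits of hyperelliptic curves, without prescribing the ring or the thicknesses. The tame counterpart of Theorem~\ref{UnmarkedThm} is due to Amini, Baker, Brugall\'e and Rabinoff \cite{ABBR}.


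\section{Involutions of semistable curves}
\label{Involutions}

We keep $R$, $K$, $k$ as above and fix a uniformizer~$\pi$. We normalize the valuation by $v(\pi)=1$ and put $e:=v(2)\in\{1,2,\ldots,\infty\}$. Semistable curves over $R$ are assumed to be projective and connected, with smooth generic fiber. The completed local ring at a double point is then $R[[u,u']]/(uu'-s)$, and $v(s)$ is its \emph{thickness}. The thicknesses in \cite{GP} are ours divided by~$e$.

\subsection{Divided involutions}

\begin{Def}
Let $A$ be a ring with elements $a,b$ such that $ab=2$. An \emph{$(a,b)$-operator} on an $A$-algebra $B$ is an $A$-linear map $\partial\colon B\to B$ satisfying
$$\partial1=0,\qquad \partial(f_1f_2)=f_1\,\partial f_2+f_2\,\partial f_1-a\,\partial f_1\,\partial f_2,\qquad \partial^2=b\,\partial.$$
\end{Def}

Then $\sigma:=1-a\partial$ is an $A$-algebra automorphism with $\sigma^2=1$. If $a$ is not a zero divisor in~$B$, every such automorphism that is the identity modulo $a$ arises in this way.

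For any $A$-algebra $B^+$ and any $\alpha,x\in B^+$ we obtain a $B^+$-linear $(a,b)$-operator by setting
\begin{equation}\label{Standard}
B:=B^+[u]/(u^2-a\alpha u+x),\qquad \partial1:=0,\qquad \partial u:=bu-\alpha.
\end{equation}
Indeed, the product rule reduces to $\partial(u^2)=(2u-a\,\partial u)\,\partial u$, and both sides equal $a\alpha\,\partial u$.

Over $k$ we need the three cases $(a,b)=(1,0)$, $(0,0)$, $(0,1)$. In the first we have $\partial=1-\sigma$, and in the others $\partial$ is a derivation. Let $B$ be the ring of a smooth connected affine curve, or $k[[u]]$, or $k((u))$, and let $\partial\neq0$. Then $B^+:=\ker\partial$ is the ring of invariants, respectively of squares, and $B$ is locally free of rank $2$ over it. Whenever $1,u$ is a basis, the pair $(B,\partial)$ has the form \eqref{Standard} with $\alpha:=bu-\partial u$ and $x:=u\cdot\sigma u$.

In particular, for $B=k((u))$ we have $B^+=k((x))$ and can write $\alpha=\sum_i\bar\alpha_ix^i$. The integer $\mu:=\ord(\partial u)-1$ does not depend on the parameter~$u$, and we call it the \emph{exponent} of~$\partial$. As $x$ has order~$2$, we have
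\begin{equation}\label{Parity}
\mu\ =\ \begin{cases}
\min\{2i-1\mid\bar\alpha_i\neq0\}&\text{if $b=0$},\\
\min\bigl(\{0\}\cup\{2i-1\mid\bar\alpha_i\neq0\}\bigr)&\text{if $b=1$}.
\end{cases}
\end{equation}
Thus $\mu$ is odd, except that it can be $0$ when $b=1$.

\begin{Lem}\label{Rigid}
Let $A$ be an artinian local ring with residue field~$k$, let $I$ be a proper ideal, and assume that $a$ is $1$ or a non-unit. Consider flat $A$-algebras $B$ and $B'$ with $(a,b)$-operators, whose reductions to $k$ are $k((u))$ with a nonzero operator. Then every isomorphism $B/IB\cong B'/IB'$ respecting the operators lifts to such an isomorphism $B\cong B'$.
\end{Lem}

\begin{Proof}
By induction we may assume that $I\cong k$. As $F:=k((u))$ is formally smooth over~$k$, the isomorphism lifts as an isomorphism of algebras. So we have two operators $\partial,\partial'$ on $B$ that agree modulo~$I$, and we may conjugate by $1+D$ for any derivation $D\colon F\to I\otimes F\cong F$. These derivations form an $F$-vector space of dimension~$1$.

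If $a=1$, the two involutions differ by a cocycle of $\langle\sigma\rangle$ in this space. It is a coboundary by the additive form of Hilbert's Theorem~90.

If $a$ is a non-unit, the difference $\partial'-\partial$ is a derivation and thus equal to $\psi\partial$ for some $\psi\in F$. The equation $\partial'^{\,2}=b\partial'$ gives $\partial\psi=b\psi$. The image of $\partial$ on $F$ is contained in the kernel of $\partial-b$, and both have dimension $1$ over~$F^2$. Hence $\psi=\partial\phi$ for some $\phi\in F$. Since $[\partial,\phi\partial]=\psi\partial$, we can take $D=\phi\partial$.
\end{Proof}

\subsection{Lifting data}

Let $C_0$ be a connected projective semistable curve over $k$ with an automorphism $\sigma_0$ satisfying $\sigma_0^2=1$. We call an irreducible component \emph{inseparable} if $\sigma_0$ is the identity on it. A \emph{branch} is a closed point of the normalization of~$C_0$. A double point is \emph{strictly fixed} if $\sigma_0$ fixes both of its branches.

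\begin{Def}\label{DatumDef}
A \emph{lifting datum} on $(C_0,\sigma_0)$ over $R$ consists of
\begin{enumerate}
\item[(a)] a positive integer $\ell_p=\ell_{\sigma_0p}$ for every double point~$p$, and
\item[(b)] for every inseparable component $X$ an integer $0<h_X\le e$ and a nonzero rational vector field $\partial_X$ that is regular at the smooth points of~$C_0$, with $\partial_X^2=0$ if $h_X<e$ and $\partial_X^2=\partial_X$ if $h_X=e$.
\end{enumerate}
On the other components we put $h_X:=0$ and use the operator $1-\sigma_0$, so that every fixed branch has an exponent. At each strictly fixed double point~$p$, the exponents $\mu,\mu'$ and the \emph{heights} $h,h'$ of the two branches are required to satisfy
\begin{equation}\label{NodeCond}
\mu\ell_p\ge h'-h\quad\text{and}\quad\mu'\ell_p\ge h-h',\quad\text{with equality in both or in neither.}
\end{equation}
\end{Def}

To the heights we associate the pairs $(a_X,b_X):=(\pi^{h_X},2\pi^{-h_X})$ if $h_X<e$, and $(a_X,b_X):=(2,1)$ if $h_X=e$.

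Now let $\CC$ be a semistable curve over $R$ with an involution $\sigma\neq1$ and closed fiber $(C_0,\sigma_0)$. Let $\ell_p$ be the thicknesses. For an inseparable component~$X$, let $h_X$ be the largest integer such that $\sigma$ is the identity modulo $\pi^{h_X}$ at the generic point of~$X$. The identity $(1-\sigma)^2=2(1-\sigma)$ shows that $h_X\le e$. Let $\partial_X$ be the reduction of $\partial:=(1-\sigma)/a_X$.

\begin{Prop}\label{Necessary}
This is a lifting datum. If $e<\infty$, we have in addition:
\begin{enumerate}
\item[(a)] A smooth fixed point of exponent $\mu$ is the reduction of exactly $\mu+1$ geometric fixed points of the generic fiber.
\item[(b)] If no such point reduces to the strictly fixed double point~$p$, then equality holds in~\eqref{NodeCond}.
\end{enumerate}
\end{Prop}

\begin{Proof}
By construction $\partial$ is an $(a_X,b_X)$-operator with nonzero reduction. It preserves the local ring at any smooth fixed point, because $\pi$ is a prime element there. This gives \ref{DatumDef}~(b). In the completion $R[[u]]$ the fixed points of the generic fiber are the zeros of $\partial u$, and in characteristic zero they are simple. So (a) follows from the Weierstrass preparation theorem.

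At a strictly fixed double point with ring $R[[u,u']]/(uu'-s)$, the elements $u$ and $\sigma u$ have the same divisor. Thus $\sigma u=\epsilon u$ and $\sigma u'=\epsilon^{-1}u'$ for a unit~$\epsilon$. Expand $1-\epsilon=\sum_{i\in\BZ}c_iu^i$ and consider the concave function $\phi(r):=\min_i\,(v(c_i)+ir)$ on $[0,\ell_p]$. Since $1-\epsilon=a\,\partial u/u$, it starts at $r=0$ with value $h$ and slope~$\mu$. By symmetry it ends with value $h'$ and slope~$-\mu'$. Concavity gives the inequalities \eqref{NodeCond}, and equality in either one means that $\phi$ is linear. By the theory of Newton polygons this holds if $1-\epsilon$ has no zero on the annulus $0<v(u)<\ell_p$, which proves~(b).
\end{Proof}

\subsection{The lifting theorem}

For use in Section~\ref{Strata} we lift over a complete noetherian local domain $(\Lambda,\Fm)$ with residue field~$k$. Put $\Lambda_n:=\Lambda/\Fm^n$. We fix vector fields $\partial_X$ as in \ref{DatumDef}~(b) and $\sigma_0$-invariant families of elements $a_X,b_X,s_p\in\Lambda$ with the following properties.
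\begin{enumerate}
\item[(L1)] We have $a_Xb_X=2$ and $a_X\neq0$ and $0\neq s_p\in\Fm$. If $X$ is inseparable, then $a_X\in\Fm$ and $\partial_X^2=b_X\partial_X$. Otherwise $a_X=1$.
\item[(L2)] At a strictly fixed double point write $s:=s_p$, and let $a,b,\mu$ and $a',b',\mu'$ belong to its two branches. Then either $\mu'=-\mu$ and $as^\mu/a'$ is a unit, or $\Lambda$ is a discrete valuation ring and both $as^\mu/a'$ and $a's^{\mu'}/a$ lie in~$\Fm$.
\end{enumerate}

\begin{Lem}\label{NodeLem}
Consider a strictly fixed double point. After multiplying $s$ by a unit, $\sigma_0$ lifts to an involution of $\CO:=\Lambda[[u,u']]/(uu'-s)$ which on $\Lambda_n((u))$ and $\Lambda_n((u'))$ comes from an $(a,b)$-operator and an $(a',b')$-operator. These lift the given operators and are compatible for varying~$n$.
\end{Lem}

\begin{Proof}
Write the operators on the two branches in the form \eqref{Standard}, with series $\sum\bar\alpha_ix^i$ and $\sum\bar\alpha'_ix'^{\,i}$. We first find lifts $\alpha_i,\alpha_i'\in\Lambda$ of their coefficients such that
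\begin{equation}\label{Match}
\alpha'_{1-i}=\rho_i\,\alpha_i\quad\text{for all $i\in\BZ$, where}\quad\rho_i:=as^{2i-1}/a'.
\end{equation}
By (L2), one of $\rho_i$ and $\rho_i^{-1}$ lies in~$\Lambda$. Call $i$ \emph{critical} if we are in the first case of (L2) and $2i-1=\mu$. For such $i$ both $\bar\alpha_i$ and $\bar\alpha'_{1-i}$ are nonzero by \eqref{Parity}, and we rescale $s$ so that \eqref{Match} holds modulo~$\Fm$ for this index. For any other~$i$, \eqref{Parity} and (L2) show that $\bar\alpha_i\neq0$ implies $\rho_i\in\Fm$, and that $\bar\alpha'_{1-i}\neq0$ implies $\rho_i^{-1}\in\Fm$. We can therefore choose $\alpha_i$ freely if $\rho_i\in\Lambda$, choose $\alpha'_{1-i}$ freely otherwise, and define the remaining coefficient by \eqref{Match}. Both $\alpha_i$ and $\alpha'_i$ tend to $0$ for $i\to-\infty$, so they define Laurent series $\alpha$ and $\alpha'$ over each~$\Lambda_n$.

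Next consider the equation
\begin{equation}\label{EpsEq}
1+\epsilon\ =\ \sum_{i\ge1}a\alpha_i\,\epsilon^i\,u^{2i-1}+\sum_{i\le0}a'\alpha'_{1-i}\,\epsilon^i\,u'^{\,1-2i}.
\end{equation}
Every term on the right is divisible by $u$ or~$u'$, so iteration yields a unique solution $\epsilon\in\CO^\times$. Put $x:=\epsilon u^2$ and $x':=\epsilon^{-1}u'^{\,2}$. By \eqref{Match} the right hand side of \eqref{EpsEq} equals $a\alpha(x)/u$ in $\Lambda_n((u))$ and $\epsilon a'\alpha'(x')/u'$ in $\Lambda_n((u'))$. Hence
$$u^2-a\alpha(x)u+x=0\qquad\text{and}\qquad u'^{\,2}-a'\alpha'(x')u'+x'=0.$$
By uniqueness, $\epsilon$ reduces to $\sigma_0u/u$ on the first branch of~$C_0$ and to $u'/\sigma_0u'$ on the second. So these equations lift those we started from.

The ring $\Lambda_n((u))$ is free over $\Lambda_n((x))$ with basis $1,u$, because this holds modulo~$\Fm$. Thus \eqref{Standard} defines an operator on it, whose involution sends $u$ to $a\alpha(x)-u=\epsilon u$. In the same way $u'$ is sent to $\epsilon^{-1}u'$. The substitution $(u,u')\mapsto(\epsilon u,\epsilon^{-1}u')$ is an automorphism of~$\CO$. It is an involution, because $\CO/\Fm^n\CO$ embeds into $\Lambda_n((u))\times\Lambda_n((u'))$.
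\end{Proof}

\begin{Lem}\label{Patch}
The pair $(C_0,\sigma_0)$ lifts to a flat projective curve over $\Lambda$ with an involution $\sigma\neq1$, whose completed local ring at each double point $p$ is $\Lambda[[u,u']]/(uu'-s_p)$. On the completed local ring at any smooth point of an inseparable component~$X$, the operator $(1-\sigma)/a_X$ is defined and lifts~$\partial_X$.
\end{Lem}

\begin{Proof}
Choose a dense affine $\sigma_0$-invariant open subset $j\colon U_0\hookrightarrow C_0$ of the smooth locus, such that each of its invariant connected components has the form \eqref{Standard}. Lift such a component to all $\Lambda_n$ by lifting the smooth algebra $B^+$ and the elements $\alpha$ and~$x$. For two components that are interchanged, take two copies of any smooth lift. This gives schemes $U_n$ with involutions.

Next we lift the completed local rings at the points $p\notin U_0$ to rings~$\CO_p$. At a smooth fixed point we use \eqref{Standard} with $B^+=\Lambda[[x]]$. At a strictly fixed double point we use Lemma~\ref{NodeLem}. At a double point whose branches are interchanged we choose $u'=\sigma_0u$ and let $\sigma$ interchange $u$ and~$u'$. For two points that are interchanged we take two copies of $\Lambda[[u]]$ or of $\Lambda[[u,u']]/(uu'-s_p)$.

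For each branch at such a point, $\CO_p$ determines a ring $\Lambda_n((u))$. We lift the Laurent expansion to compatible homomorphisms $\CO(U_n)\to\Lambda_n((u))$ as follows. If the branch is not fixed, we use the smoothness of $U_n$ for one branch in its orbit and transport the result by~$\sigma$. If it is fixed, we first lift $B^+\to k((x))$ by smoothness. Base change of \eqref{Standard} then gives a flat lift of $k((u))$ with an operator, which Lemma~\ref{Rigid} identifies with $\Lambda_n((u))$, successively for all~$n$.

We now have $\sigma$-equivariant difference maps of $\Lambda_n$-flat sheaves on~$C_0$,
$$j_*\CO_{U_n}\oplus\bigoplus_p\CO_p/\Fm^n\CO_p\ \longrightarrow\ \bigoplus_{\text{branches}}\Lambda_n((u)).$$
Modulo $\Fm$ this map is surjective with kernel $\CO_{C_0}$. Hence its kernel is the structure sheaf of a flat deformation of $C_0$ over~$\Lambda_n$, with an involution and with the prescribed completed local rings. An ample line bundle lifts because $H^2(C_0,\CO_{C_0})=0$. So Grothendieck's existence theorem algebraizes the curve and the involution. Finally $\sigma\neq1$, because either $\sigma_0\neq1$, or $a_X$ and $\partial_X$ are nonzero for an inseparable component~$X$.
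\end{Proof}

\begin{Thm}\label{LiftThm}
The pair $(C_0,\sigma_0)$ is the closed fiber of a semistable curve over $R$ with a nontrivial involution and given thicknesses $\ell_p$ if and only if the $\ell_p$ are part of a lifting datum. Every lifting datum is induced by such a lift.
\end{Thm}

\begin{Proof}
Necessity is Proposition~\ref{Necessary}. For the converse apply Lemma~\ref{Patch} with $\Lambda=R$ and $s_p=\pi^{\ell_p}$. Condition (L2) is then precisely \eqref{NodeCond}.
\end{Proof}


\section{The marked curve}
\label{Marked}

In this chapter we assume that $e<\infty$ and $g\ge1$. As in \cite{GP}, a hyperelliptic curve comes with a double covering of~$\BP^1$, and its Weierstrass points are the ramification points. Marked points are recorded in a dual graph as legs.

\subsection{Types}

Consider a finite tree $T$ with legs, in which every edge is declared \emph{level}, \emph{split} or \emph{sloped}. A sloped edge $p$ carries an orientation and an odd \emph{slope} $m_p\ge1$. For a vertex $X$ let $n_X$ be the number of its legs and level edges, and put
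$$d_X\ :=\ n_X+\sum_{p\text{ enters }X}(1+m_p)+\sum_{p\text{ leaves }X}(1-m_p).$$

\begin{Def}\label{TypeDef}
A \emph{type of genus $g$} is such a tree with $2g+2$ legs, each of whose vertices is of one of the following kinds:
\begin{itemize}
\item \emph{multiplicative}, with only legs, level edges and leaving edges, and $d_X=2$;
\item \emph{additive}, with only sloped edges, and $d_X=2$;
\item \emph{separable}, with only entering and split edges, and $d_X\ge2$;
\item \emph{split}, with only split edges.
\end{itemize}
Let $\Gamma(T)$ be obtained from two copies of $T$ by identifying everything except the split vertices and split edges. Give the separable vertices the genus $g_X:=d_X/2-1$ and all others the genus~$0$. We require $\Gamma(T)$ to be stable, that is, every vertex of genus $0$ must meet at least three edges or legs.
\end{Def}

\begin{Lem}\label{GraphLem}
\begin{enumerate}
\item[(a)] The graph $\Gamma(T)$ has genus~$g$. If one side of a non-split edge has genus $g'$ and $n'$ legs, then $2g'+1-n'$ equals $m_p$, $-m_p$ or $0$, according as the edge enters that side, leaves it, or is level.
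\item[(b)] Two vertices of $\Gamma(T)$ lie over the same vertex of $T$ if and only if they cannot be separated by removing at most two edges.
\item[(c)] The graph $\Gamma(T)$, with its genera and legs, determines~$T$.
\end{enumerate}
\end{Lem}

\begin{Proof}
(a) The side is connected, because it contains a non-split vertex. So $2g'-2$ is the sum of $2g_Y-2$ over its vertices~$Y$, plus twice the number of its edges. The vertices over $X$ contribute $d_X-4$. An inner edge of $T$ contributes $4$ in total, through the $d_X$ and through the edge count. As the side lies over a tree, we find $2g'-2=-4+n'+c$, where $c\in\{1+m_p,1-m_p,1\}$ comes from the edge that was cut. For the whole tree the term $c$ is absent.

(b) Vertices over distinct vertices of $T$ are separated by the preimage of one edge. A split vertex has at least three edges, and each of them leads eventually to a non-split vertex. Hence its two copies are joined by three edge-disjoint paths.

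(c) By (b) we recover the tree with its split vertices and edges, and by (a) the slopes and orientations. The multiplicative vertices are those with $n_X>0$. By stability, a non-split vertex is separable if and only if it has positive genus or meets a split edge.
\end{Proof}

\begin{Def}\label{MetricDef}
A \emph{metric of height $e$} on $T$ consists of integers $\ell_p>0$ for the edges and $h_X$ for the vertices. We require that $h_X=e$ if $X$ is multiplicative, $0<h_X<e$ if $X$ is additive, and $h_X=0$ otherwise, and that
$$h_X-h_{X'}\ =\ m_p\,\ell_p\quad\text{for every sloped edge $p$ from $X$ to $X'$.}$$
\end{Def}

Such a metric exists whenever $e$ is sufficiently divisible. Indeed, no edge enters a multiplicative vertex or leaves a separable one, and $T$ has no cycles. So we can choose rational values $h_X/e$ that decrease along all sloped edges, and then clear denominators.

\subsection{The classification}

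The vector fields on multiplicative components are supplied by the following lemma.

\begin{Lem}\label{LogLem}
Let $r_1,\ldots,r_j\ge0$ be integers and $n:=2+2\sum r_i$. Consider the tuples of distinct elements $\beta_1,\ldots,\beta_n,c_1,\ldots,c_j\in k$ such that the derivative of $\prod(t-\beta_i)$ is a nonzero constant multiple of $Q^2$, where $Q:=\prod(t-c_i)^{r_i}$. They form a nonempty irreducible variety of dimension $j+n/2+1$.
\end{Lem}

\begin{Proof}
The polynomials of degree $n$ with derivative $Q^2$ are the $f=P+tQ^2$ with $P\in k[t^2]$ of degree~$n$. Such an $f$ is separable if it vanishes at no~$c_i$. The tuples $(c_1,\ldots,c_j,P)$ with this property and with distinct $c_i$ form a nonempty open subset $V$ of an affine space of dimension $j+n/2+1$. Our variety is the $S_n$-torsor over $V$ of orderings of the roots of~$f$. We must show that its monodromy group is~$S_n$.

Prescribing two distinct roots imposes two independent affine linear conditions on~$P$. So the variety of points of $V$ with an ordered pair of distinct roots is irreducible, and the group is doubly transitive. It remains to find a transposition when $n>2$. We may assume that $r_1>0$ and take $c_1=0$. Choose $f_1$ of degree $n-2$ with derivative $(Q/t)^2$ that vanishes at no~$c_i$. Then $\xi+t^2f_1$ defines a point of $V$ over $k((\xi))$. By Hensel's lemma it is a product of linear factors and one Eisenstein polynomial of degree~$2$, which gives a transposition.
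\end{Proof}

For such an $f$ the vector field $\partial=(f/f')\,d/dt$ satisfies $\partial f=f$, and hence $\partial^2=\partial$. Its divisor on $\BP^1_k$ is $\sum[\beta_i]-\sum2r_i[c_i]$.

\begin{Thm}\label{MarkedThm}
Let $(C_0,p_1,\ldots,p_{2g+2})$ be a stable marked curve of genus $g$ over~$k$, with a positive integer $\ell_p$ for each double point. It is the closed fiber, with thicknesses~$\ell_p$, of a stable model over $R$ of a hyperelliptic curve marked with its Weierstrass points if and only if its dual graph is $\Gamma(T)$ for a type $T$ and the following conditions hold.
\begin{enumerate}
\item[(a)] The $\ell_p$ come from a metric of height $e$ on~$T$.
\item[(b)] On each multiplicative component choose a coordinate $t$ that is finite at the marked and double points. Let $f$ be the monic polynomial whose roots are the marked points and the level double points. Then $f'$ is a nonzero constant multiple of $\prod(t-t(p))^{m_p-1}$, where $p$ runs through the leaving edges.
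\item[(c)] Each separable component is a covering $z^2+z=F(x)$ of~$\BP^1_k$. Here $F$ has a pole of order $m_p$ below each entering double point $p$ and no other poles, and the two double points over each split edge form a fiber.
\item[(d)] The two components over a split vertex admit an isomorphism that matches the two double points over each of its edges.
\end{enumerate}
For every type there are curves satisfying (b), (c) and (d). Thus a type occurs over $R$ if and only if it has a metric of height~$e$, and every type occurs over a finite extension of~$R$.
\end{Thm}

\begin{Proof}
Let $\CC$ be such a model and $\sigma$ its hyperelliptic involution. We use the following facts from \cite[Props.~2.4.2--2.4.4]{GP}. The quotient $\CC/\langle\sigma\rangle$ is a semistable model of~$\BP^1$, and the double points of $C_0$ are the points over its double points. The preimage of any of its components is a purely inseparable rational curve, a smooth connected separable covering, or two disjoint lines.

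Let $T$ be the dual tree of the quotient. Its vertices are split or separable in the last two cases. In the first case they are multiplicative if $h_X=e$ and additive if $h_X<e$. An edge is split if there are two double points over it. Over any other edge lies a strictly fixed double point, and Proposition~\ref{Necessary}~(b) gives $\mu'=-\mu$ and $h'-h=\mu\ell_p$. If $\mu=0$, both ends are multiplicative by \eqref{Parity}, and the edge is level. Otherwise $\mu$ is odd; we then orient the edge towards the smaller height and give it the slope~$|\mu|$.

By Proposition~\ref{Necessary}~(a) the exponent is $0$ at the marked points and $-1$ at all other smooth fixed points. In particular the marked points lie on multiplicative components. It follows that $d_X$ is the sum of $\mu+1$ over all fixed branches of~$X$. For an inseparable component this is the degree $2$ of a vector field on~$\BP^1_k$. For a separable one it is the degree $2g_X+2$ of the different. So $T$ is a type, and (a) and (d) hold. Condition (c) holds because a pole of odd order $m$ in an Artin--Schreier equation has different exponent $m+1$.

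On a multiplicative component the function $z:=\partial_Xt$ satisfies $\partial_Xz=z$, so the differential form dual to $\partial_X$ is $dz/z$. Its poles are the zeros of~$\partial_X$, which are the roots of~$f$. They are simple with residue~$1$. Hence $dz/z=df/f$, and comparing zeros gives~(b).

Conversely assume (a)--(d). Define $\sigma_0$ by (c) and (d), and as the identity on the other components. On a multiplicative component take $\partial_X=(f/f')\,d/dt$. On an additive component, with a coordinate $t$ that is finite at the double points, take
$$\partial_X\ =\ \prod_{p\text{ enters }X}(t-t(p))^{1+m_p}\prod_{p\text{ leaves }X}(t-t(p))^{1-m_p}\ \frac{d}{dt}.$$
The coefficient is a square of degree~$2$, so $\partial_X^2=0$ and $\partial_X$ is regular at infinity. By (a) we obtain a lifting datum with equality in \eqref{NodeCond}, and Theorem~\ref{LiftThm} gives a lift $(\CC,\sigma)$. At each $p_i$ the reduction of $\partial u$ has a simple zero. By Hensel's lemma $p_i$ therefore lifts to a section fixed by~$\sigma$. By the Hurwitz formula, an involution of a curve of genus $g$ with at least $2g+2$ fixed points has rational quotient and no further fixed points. So $\CC$ is the desired model.

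Finally, (b) can be satisfied by Lemma~\ref{LogLem}, and (c) and (d) can evidently be satisfied.
\end{Proof}

\subsection{Strata and degenerations}
\label{Strata}

In the coarse moduli space $\overline M_{g,2g+2}$ over $W(k)$, take the closure of the locus of marked hyperelliptic curves of characteristic zero. Let $Z$ be its reduced closed fiber. By flatness, $Z$ has pure dimension $2g-1$, and its $k$-points are the stable marked reductions over finite extensions of~$W(k)$. In this section the legs of a type are numbered. Let $Z_T\subset Z$ be the locus with dual graph~$\Gamma(T)$, and let $r(T)$ be the total number of additive vertices, level edges and split edges of~$T$.

\begin{Thm}\label{StrataThm}
\begin{enumerate}
\item[(a)] Each $Z_T$ is irreducible of dimension $2g-1-r(T)$. In particular, the irreducible components of $Z$ correspond to the types with $r(T)=0$.
\item[(b)] The closure of $Z_{T'}$ is the union of the $Z_T$ for which $\Gamma(T')$ is obtained from $\Gamma(T)$ by contracting edges.
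\end{enumerate}
\end{Thm}

\begin{Proof}
(a) The conditions of Theorem~\ref{MarkedThm} at different vertices are independent, and the clutching morphism is finite. So it suffices to consider one vertex~$X$, with $\kappa_X$ edges and legs in~$T$. An additive or split vertex has the moduli space $M_{0,\kappa_X}$. By Lemma~\ref{LogLem}, a multiplicative vertex has an irreducible space of dimension $\kappa_X-3-(n_X/2-1)$.

At a separable vertex, a covering with given finite branch points $c_p$ has a unique equation with $F=\sum\lambda_{p,i}(x-c_p)^{-i}$, where $i$ is odd, $1\le i\le m_p$ and $\lambda_{p,m_p}\neq0$. This gives $g_X+1$ parameters. For each split edge we also choose a point on the covering curve, which is irreducible. By stability $\mathrm{PGL}_2$ acts with finite stabilizers, and a pointed curve has only finitely many involutions. So we get an irreducible space of dimension $\kappa_X-3+(g_X+1)$.

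The sum of all $\kappa_X-3$ is $2g-1$ minus the number of edges. The sum of all $d_X-n_X$ is twice the number of sloped edges. Hence the remaining terms add up to the number of sloped edges minus the number of additive vertices, which proves~(a).

(b) One inclusion is the general behavior of dual graphs under specialization. For the other, fix a contraction $\Gamma(T)\to\Gamma(T')$ and a point of~$Z_T$.

The non-split edges are the bridges, so by Lemma~\ref{GraphLem}~(a) a surviving edge keeps its kind, slope and orientation. The two edges over a split edge of $T'$ disconnect $\Gamma(T)$ as well, so by \ref{GraphLem}~(b) they lie over one split edge of~$T$. A multiplicative vertex has $n_X\ge2$ and is therefore joined to a leg by a path of level edges. Thus its image is multiplicative. The separable and split vertices are those that have positive genus or lie on a cycle, and this property also passes to the image.

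Choose metrics $(\ell,h)$ on $T$ and $(\ell',h')$ on $T'$ of the same height~$e$. Pull the second one back to~$T$, with $\ell'_p=0$ on the contracted edges. By the above it satisfies all the equations in Definition~\ref{MetricDef}. Put $\Lambda:=W(k)[[\xi,\xi']]/((\xi\xi')^e-2)$, which is a regular local ring, and
$$a_X:=\xi^{h_X}\xi'^{\,h'_X},\qquad b_X:=\xi^{e-h_X}\xi'^{\,e-h'_X},\qquad s_p:=\xi^{\ell_p}\xi'^{\,\ell'_p}.$$
With the vector fields from the proof of Theorem~\ref{MarkedThm}, these satisfy (L1) and (L2). As in that proof, Lemma~\ref{Patch} gives a stable marked curve over $\Lambda$ whose generic fiber is hyperelliptic with its Weierstrass points. Setting $\xi'=0$ yields a morphism $\Spec k[[\xi]]\to Z$ through the given point. At its generic point precisely the double points with $\ell'_p>0$ persist, so that point lies in~$Z_{T'}$.
\end{Proof}

\subsection{The type of a given curve}

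Let $C$ be given by $z^2=f(x)$, with $f$ separable of degree $2g+1$ or $2g+2$. In this section we extend $K$ freely without renormalizing~$v$. The closed discs $\eta=\{x\mid v(x-c)\ge\rho\}$ form a metric tree, in which the distance of nested discs is the difference of their values~$\rho$. The quotient of the stable marked model embeds the type $T$ of $C$ into this tree, with legs running to the branch points. Split edges get the length $\ell_p$ and the others the length $2\ell_p$, by \cite[Prop.~2.4.2]{GP}.

Choose a power of two $q>\frac12\deg f$, and let $H\in K(x)$ be the coefficient of $y^q$ in the power series $\sqrt{f(x+y)/f(x)}$ with constant term~$1$. With $v_\eta$ the Gauss valuation of~$\eta$, put
$$\psi(\eta)\ :=\ \max\Bigl\{0,\ \frac{e-v_\eta(H)}{q}-\rho\Bigr\}.$$

\begin{Prop}\label{Formula}
The tree $T$ is spanned by the branch points and the segments on which $\psi$ has a slope of absolute value~$>1$. Its vertices are its points of valence $\neq2$ and the break points of $\psi|_T$. The heights are the values of $\psi/2$, and the $m_p$ are the absolute values of the nonzero slopes of~$\psi|_T$.
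\end{Prop}

\begin{Proof}
We first show that $\psi(\eta)$ is twice the height of a component over~$\eta$. Both numbers are invariant under affine substitutions and under rescaling~$f$. So assume that $\eta$ is the unit disc and $v_\eta(f)=0$. By \cite[Sections 3.2--3.3]{GP} we can write $f=f_0^2+f_1$ in $R[x]$, where $\deg f_0<q$ and $f_1$ has only odd exponents. Moreover, with $\gamma:=v_\eta(f_1)$, the normalization of $R[x^{\pm1}]$ in $K(C)$ is generated by an element $(z-f_2)/c$ with $f_2\in R[x^{\pm1}]$ and $2v(c)=\min\{2e,\gamma\}$. Applying $1-\sigma$ to it gives $2z/c$. So twice the height is $\max\{0,2e-\gamma\}$.

Let $\CO$ be the valuation ring of~$v_\eta$. Put $G:=f_0(x+y)/f_0(x)$ if $\gamma>0$, and $G:=1$ if $\gamma=0$. Then $f(x+y)/f(x)=G^2(1+\lambda\phi)$ with $v(\lambda)=\gamma$ and $\phi\in y\CO[[y]]$. The linear coefficient of $\phi$ is a unit, because $f_1/\lambda$ has nonzero derivative modulo the maximal ideal. As $G\in\CO[y]$ has degree $<q$, we get
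$$H\ =\ \sum_{n=1}^q\binom{1/2}{n}\lambda^n\cdot[y^q]\,(G\phi^n),$$
where $[y^q]$ denotes the coefficient. The binomial coefficient has valuation at least $(1-2n)e$, with equality if $n$ is a power of two. If $\gamma<2e$, the term $n=q$ therefore dominates and $v_\eta(H)=e+q(\gamma-2e)$. Otherwise $v_\eta(H)\ge e$. This proves the claim.

By \cite[Section 2.4]{GP}, any finite set of discs appears in the quotient of a $\sigma$-invariant semistable marked model. The necessity part of Theorem~\ref{MarkedThm} and Lemma~\ref{GraphLem}~(a) apply to such a model, except for stability. They show that $\psi$ is linear on the edges and legs of $T$, with the stated slopes. The far side of an edge outside $T$ has genus $0$ and no legs, so that edge is split or has slope~$1$. Finally, a vertex of $T$ of valence $\le2$ is separable and has an entering edge, whose slope is $\ge3$ if the valence is~$1$. The description of $T$ follows.
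\end{Proof}


\section{The unmarked curve}
\label{Unmarked}

We now allow $e=\infty$ again, and we do not require the Weierstrass points to be rational.

\subsection{Hyperelliptic graphs}

Let $\Gamma$ be a stable graph of genus $g\ge2$ without legs, with vertex genera $g_X$ and positive integral edge lengths~$\ell_p$. A \emph{hyperelliptic involution} of $\Gamma$ is an isometric automorphism $\iota$ with $\iota^2=1$ that fixes all vertices of positive genus and whose topological quotient is a tree. It may be the identity, and it may reverse edges.

The edges that $\iota$ fixes pointwise are precisely the bridges. Indeed, such an edge is the full preimage of an edge of a tree. Conversely, if a bridge were moved or reversed, one of its sides would be disjoint from its image. That side would be a tree of genus~$0$, contradicting stability.

\begin{Lem}\label{QuotLem}
Let $\CC$ be a semistable curve over $R$ with an involution $\sigma\neq1$. The quotient of the generic fiber has genus $0$ if and only if all components of $C_0/\langle\sigma_0\rangle$ are rational and the topological quotient of the dual graph is a tree.
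\end{Lem}

\begin{Proof}
The quotient $\CC/\langle\sigma\rangle$ is semistable by \cite[Prop.~10.3.48]{Liu}, and $C_0/\langle\sigma_0\rangle$ maps to its closed fiber by a finite universal homeomorphism. So these two curves have the same dual graph and the same geometric genera of components. That graph is the topological quotient in question, minus the dangling segments that come from reversed edges.
\end{Proof}

A curve of genus $0$ over $K$ is a projective line, because the Brauer group of $K$ vanishes.

\subsection{The criterion}

Call a vertex of $\Gamma$ \emph{free} if it has genus $0$ and all its edges are bridges. A \emph{height function} assigns an integer $0\le h_X\le e$ to each vertex, with $h_X=0$ unless $X$ is free. For a bridge $p$ joining $X$ to $X'$, let $m$ be the smallest odd integer $\ge(h_{X'}-h_X)/\ell_p$, and put
$$m_{X,p}\ :=\ \begin{cases}m&\text{if $h_X<e$},\\ \min\{m,0\}&\text{if $h_X=e$}.\end{cases}$$

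\begin{Thm}\label{UnmarkedThm}
There exists a hyperelliptic curve over $K$ with a stable model over $R$ having dual graph $\Gamma$ and thicknesses $\ell_p$ if and only if $\Gamma$ has a hyperelliptic involution $\iota$ and a height function such that
\begin{equation}\label{Ineq}
\sum_{\text{bridges $p$ at $X$}}(1+m_{X,p})\ \le\ 2g_X+2
\end{equation}
for every vertex $X$ fixed by~$\iota$.
\end{Thm}

\begin{Proof}
Given such a model, its involution induces a hyperelliptic involution of $\Gamma$ by Lemma~\ref{QuotLem}. An inseparable component is rational and all its double points are strictly fixed, so it is free. Hence the heights of the lifting datum form a height function. For a fixed component~$X$, the sum of $\mu+1$ over its fixed branches is $2g_X+2$, and the smooth points of $C_0$ contribute nonnegative terms. At a bridge we have $\mu\ge m_{X,p}$ by \eqref{Parity} and \eqref{NodeCond}. This proves \eqref{Ineq}.

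For the converse, note first that every free vertex has $h_X>0$. Otherwise each of its at least three bridges would contribute at least $2$ to \eqref{Ineq}. We construct components on which the exponent at each bridge is exactly~$m_{X,p}$.
\begin{itemize}
\item For two vertices that are interchanged, take two copies of a pointed line.
\item If $X$ is fixed and not free, all $m_{X,p}$ are positive and odd. Take a covering $z^2+z=F(x)$ with a pole of order $m_{X,p}$ for each bridge. By \eqref{Ineq} we can add simple poles until the genus is~$g_X$. The other half-edges at $X$ come in pairs, and we attach them at unramified fibers.
\item If $X$ is free and $h_X<e$, take a line with distinct finite points $t_p$ and the vector field $\partial_X=\prod_p(t-t_p)^{1+m_{X,p}}\,d/dt$. Its square is zero, and it is regular at infinity by~\eqref{Ineq}.
\item If $X$ is free and $h_X=e$, apply Lemma~\ref{LogLem} with the numbers $-(1+m_{X,p})/2$ for the bridges with $m_{X,p}<0$. Take $\partial_X=(f/f')\,d/dt$ and attach these bridges at the points~$c_i$. By \eqref{Ineq} there are at most $n$ bridges with $m_{X,p}=0$, and we attach them at some of the~$\beta_i$.
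\end{itemize}
Gluing gives a pair $(C_0,\sigma_0)$ with dual graph $(\Gamma,\iota)$. The inequalities \eqref{NodeCond} hold by the definition of~$m_{X,p}$. Equality holds at the end $X$ of $p$ if and only if $(h_{X'}-h_X)/\ell_p$ is an odd integer or $h_X=h_{X'}=e$, and this condition is symmetric in $X$ and~$X'$. So we have a lifting datum, and Theorem~\ref{LiftThm} and Lemma~\ref{QuotLem} finish the proof.
\end{Proof}

Formally setting $e=0$ makes all $m_{X,p}$ vanish. Then \eqref{Ineq} bounds the number of bridges at $X$ by $2g_X+2$, which is the tame criterion of \cite{ABBR}.

\begin{Cor}
Suppose that $\Gamma$ occurs over a finite extension of~$R$, with thicknesses that are integers for the valuation extending~$v$. Then it occurs over $R$ with the same thicknesses.
\end{Cor}

\begin{Proof}
We obtain a solution of \eqref{Ineq} with rational heights. Rounding all heights up preserves every inequality $h_{X'}-h_X\le m\ell_p$ with $m\in\BZ$, as well as the values $0$ and~$e$. So no $m_{X,p}$ increases.
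\end{Proof}

\begin{Rem}\label{Greedy}
\rm The left hand side of \eqref{Ineq} is nonincreasing in $h_X$ and nondecreasing in the other heights. For $e<\infty$ the criterion can therefore be decided without any search. Start with all heights zero, and repeatedly raise by $1$ the height of a vertex at which \eqref{Ineq} fails. Every solution remains above the current heights. So the process ends either with a solution, or with a failure at a vertex that is not free or has height~$e$, in which case there is no solution.
\end{Rem}


\section{Examples}
\label{Examples}

\subsection{The number of types}

Let $N_g$ be the number of types of genus $g$ with unnumbered legs. By Lemma~\ref{GraphLem}~(c) and Theorem~\ref{MarkedThm}, it is the number of possible dual graphs of the stable marked reduction.

A \emph{planted type} is a tree with one distinguished half-edge that satisfies the conditions of Definition~\ref{TypeDef} at all vertices. We count planted types by power series in~$x$, where the exponent is the number of legs. Let $P$, $I_m$ and $O_m$ count those whose half-edge is split, entering of slope~$m$, and leaving of slope~$m$, respectively. Let $L_0$ count those with a level half-edge, and put $L:=x+L_0$.

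For a series $F(x,y)$, let $E_r(F)$ be the sum over $j\ge r$ of the coefficients of $t^j$ in $\exp\sum_{i\ge1}t^iF(x^i,y^i)/i$. It counts multisets with at least $r$ members. With sums over odd $m\ge1$, put
$$M_r:=E_r\Bigl(yL+\sum y^{1-m}I_m\Bigr),\qquad A_r:=E_r\Bigl(\sum y^{1+m}O_m+\sum y^{1-m}I_m\Bigr),$$
and $J:=P+\sum O_m$.

\begin{Thm}\label{CountThm}
The coefficients of these series are determined recursively by
\begin{align*}
L_0&=[y]\,M_2,&O_m&=[y^{1+m}]\,(M_2+A_2),\\
P&=\textstyle\sum O_m+E_2(J),&I_m&=[y^{1-m}]\,A_2+E_1(J)+1-\delta_{m,1},
\end{align*}
where only the $I_m$ with $m\ge3$ have a constant term. We have
$$\sum_{g\ge1}N_gx^{2g+2}\ =\ [y^2]\,(M_3+A_3)+P-O_1-P^2-\sum I_mO_m-\frac{L_0(x)^2-L_0(x^2)}{2}.$$
\end{Thm}

\begin{Proof}
Removing the vertex at the half-edge leaves a multiset of legs and planted types. The exponent of $y$ records their contribution to~$d_X$. At a multiplicative or additive vertex, stability requires at least two members. At a separable or split vertex, the only excluded sets of edges are a single entering edge of slope~$1$, and at most two split edges with nothing else. This gives the four equations.

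By the computation in Lemma~\ref{GraphLem}~(a) and by stability, $O_m$ is divisible by $x^{m+1}$, and $L_0$, $P$ and $I_1$ by~$x$. So all coefficients are finite sums. For each power of $x$ in turn, the equations give the coefficient of $L_0$, then those of the $O_m$ for decreasing~$m$, then that of~$P$, and then those of the $I_m$ for increasing~$m$.

By Otter's formula \cite{Ot}, the number of trees is the number with a distinguished vertex minus the number with a distinguished edge that no automorphism reverses. Distinguished multiplicative and additive vertices are counted by $[y^2]M_3$ and $[y^2]A_3$, and the others by $P-O_1-\frac12(P(x)^2+P(x^2))$. The three kinds of edges are counted by $\sum I_mO_m$, by $\frac12(P(x)^2-P(x^2))$, and by $\frac12(L_0(x)^2-L_0(x^2))$.
\end{Proof}

The series begin as follows:
\begin{align*}
L_0&=4x^3+114x^5+4246x^7+\ldots&P&=x^2+19x^4+586x^6+24066x^8+\ldots\\
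I_1&=3x^2+78x^4+2734x^6+\ldots&O_1&=x^2+14x^4+470x^6+19418x^8+\ldots\\
I_3&=1+8x^2+252x^4+\ldots&O_3&=2x^4+38x^6+1571x^8+\ldots\\
I_5&=2+26x^2+1006x^4+\ldots&O_5&=4x^6+130x^8+\ldots\\
I_7&=4+94x^2+\ldots&O_7&=11x^8+\ldots
\end{align*}
The terms in Otter's formula are then:
\begin{center}
\begin{tabular}{|c|rrr|rrr|r|}
\hline
&\multicolumn{3}{c|}{distinguished vertex}&\multicolumn{3}{c|}{distinguished edge}&\\
$g$&mult.&additive&other&sloped&split&level&$N_g$\\
\hline
1&4&1&4&5&0&0&4\\
2&114&50&97&182&19&6&54\\
3&4276&2417&3872&8023&757&456&1329\\
4&193642&125106&178358&393168&35200&23425&45313\\
\hline
\end{tabular}
\end{center}

In genus $2$ the types with $r(T)=0$ are those labeled (A1), (A3), (B2), (B11), (C3) and (D1) in \cite{GP}. The thresholds for the thicknesses found there can be read off from Definition~\ref{MetricDef}. For instance, in (B11) two edges of slopes $1$ and $3$ enter a vertex of genus~$2$. Their images in the quotient have total thickness $2e+2e/3$, which is the value $\alpha=8/3$ of \cite{GP}.

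\subsection{Unmarked curves over an unramified ring}

\begin{Cor}
Let $e=1$. A graph $\Gamma$ with a hyperelliptic involution occurs over $R$ if and only if
\begin{enumerate}
\item[(a)] every vertex $X$ that is not free meets at most $g_X+1$ bridges, and
\item[(b)] at every free vertex, all but at most two bridges have length $1$ and lead to a vertex that is not free.
\end{enumerate}
\end{Cor}

\begin{Proof}
All free vertices must have height~$1$. At the other vertices every bridge then contributes $2$ to \eqref{Ineq}. At a free vertex the bridges described in (b) contribute~$0$, and the others contribute~$1$.
\end{Proof}

\subsection{Unmarked curves of genus 3}

Let $e$ be arbitrary, and let $\Gamma$ be a graph of genus $3$ with a hyperelliptic involution. A \emph{tail} is a side of a bridge that has genus~$1$. It is \emph{smooth} if it is a vertex of genus~$1$, and \emph{nodal} if it is a vertex of genus $0$ with a loop.

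\begin{Cor}
\begin{enumerate}
\item[(a)] If $\Gamma$ is a vertex of genus $0$ with a loop and two tails, it does not occur.
\item[(b)] Let $\Gamma$ be a vertex of genus $0$ with three tails, attached by bridges of lengths $\ell_1,\ell_2,\ell_3$. Let $\lambda$ be the minimum of $e$ and the $\ell_i$ of the nodal tails. Then $\Gamma$ occurs if and only if at least two of the four numbers $e,\ell_1,\ell_2,\ell_3$ are $\le\lambda$.
\item[(c)] In all other cases $\Gamma$ occurs.
\end{enumerate}
\end{Cor}

\begin{Proof}
Each side of a bridge has positive genus, so a free vertex exists only in~(b). Without free vertices, \eqref{Ineq} says that $X$ meets at most $g_X+1$ bridges. In genus $3$ this fails precisely in~(a).

In (b) let $h$ be the height of the free vertex. The inequalities at the tails say that $h\le\ell_i$ for a nodal tail and $h\le3\ell_i$ for a smooth one. By the monotonicity in Remark~\ref{Greedy} we may take the largest such $h\le e$. If $h=3\ell_i$ for a smooth tail, this bridge contributes $-2$ at the free vertex and the others at most $2$ each. So $\Gamma$ occurs, and the stated condition holds as well. Otherwise $h=\lambda$, and a bridge contributes $0$ if $\ell_i\le\lambda$. Each remaining bridge contributes $2$ if $\lambda<e$, and $1$ if $\lambda=e$. The sum is at most $2$ exactly under the stated condition.
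\end{Proof}

Forgetting the lengths, we recover the three graphs that are hyperelliptic only outside characteristic $2$ and the four that are hyperelliptic only in characteristic~$2$; compare~\cite{Sch}.


\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}
\footnotesize

\bibitem{AO}
Abramovich, D., Oort, F.:
{\it Stable maps and Hurwitz schemes in mixed characteristic.}
arXiv:math/9808074.

\bibitem{AR}
Abramovich, D., Romagny, M.:
Moduli of Galois $p$-covers in mixed characteristics.
{\it Algebra Number Theory} {\bf 6} (2012), 757--780.

\bibitem{ABBR}
Amini, O., Baker, M., Brugall\'e, E., Rabinoff, J.:
Lifting harmonic morphisms II: tropical curves and metrized complexes.
{\it Algebra Number Theory} {\bf 9} (2015), 267--315.

\bibitem{BM}
Bertin, J., M\'ezard, A.:
D\'eformations formelles des rev\^etements sauvagement ramifi\'es de courbes alg\'ebriques.
{\it Invent. Math.} {\bf 141} (2000), 195--238.

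\bibitem{BT}
Brezner, U., Temkin, M.:
{\it Lifting problem for minimally wild covers of Berkovich curves.}
arXiv:1709.10416.

\bibitem{CTT}
Cohen, A., Temkin, M., Trushin, D.:
Morphisms of Berkovich curves and the different function.
{\it Adv. Math.} {\bf 303} (2016), 800--858.

\bibitem{FY}
Fiore, L., Yelton, J.:
{\it Clusters and semistable models of hyperelliptic curves in the wild case.}
arXiv:2207.12490.

\bibitem{G1}
Gehrunger, T.:
{\it Computing the stable reduction of hyperelliptic curves in residue characteristic~2.}
arXiv:2506.19663.

\bibitem{G2}
Gehrunger, T.:
{\it The classification of the stable marked reduction of genus 2 curves in residue characteristic~2.}
arXiv:2507.02426.

\bibitem{GP}
Gehrunger, T., Pink, R.:
{\it Reduction of hyperelliptic curves in residue characteristic~2.}
arXiv:2404.14214.

\bibitem{He}
Henrio, Y.:
{\it Arbres de Hurwitz et automorphismes d'ordre $p$ des disques et des couronnes $p$-adiques formels.}
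arXiv:math/0011098.

\bibitem{Hi}
Hippold, M.:
{\it Logarithmic Hurwitz spaces in mixed and positive characteristic with wild ramification.}
arXiv:2602.16434.

\bibitem{LM}
Lehr, C., Matignon, M.:
Wild monodromy and automorphisms of curves.
{\it Duke Math. J.} {\bf 135} (2006), 569--586.

\bibitem{Liu}
Liu, Q.:
{\it Algebraic geometry and arithmetic curves.}
Oxford University Press, 2002.

\bibitem{Ma}
Maugeais, S.:
Rel\`evement des rev\^etements $p$-cycliques des courbes rationnelles semi-stables.
{\it Math. Ann.} {\bf 327} (2003), 365--393.

\bibitem{Ot}
Otter, R.:
The number of trees.
{\it Ann. of Math.} {\bf 49} (1948), 583--599.

\bibitem{PZ}
Pries, R., Zhu, H. J.:
The $p$-rank stratification of Artin--Schreier curves.
{\it Ann. Inst. Fourier} {\bf 62} (2012), 707--726.

\bibitem{Sch}
Schwegele, M.:
{\it Hyperelliptic stable curves.}
arXiv:2606.29016.

\bibitem{TO}
Tate, J., Oort, F.:
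Group schemes of prime order.
{\it Ann. Sci. \'Ecole Norm. Sup.} (4) {\bf 3} (1970), 1--21.

\end{thebibliography}

\end{document}
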